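\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\poly}{poly}
\newcommand{\ov}{\overline}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Two-closure of a supersolvable group via Sylow's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Ponomarenko and Vasil'ev that the $2$-closure of a supersolvable permutation group of degree $n$ is computable in time polynomial in~$n$. It is shown that the closure is generated by its intersections with at most $n$ explicit solvable groups. The description of its composition factors comes out of the same argument.
\end{abstract}

\maketitle

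\section{Introduction}

Testing isomorphism of graphs is as hard as computing automorphism groups of arc-colored graphs. A natural special case of the latter task arises when the colors are the \emph{$2$-orbits} of a known group $G\le\sym(\Omega)$, that is, its orbits on $\Omega\times\Omega$. The automorphism group is then the \emph{$2$-closure} $\ov G$ of $G$, introduced by Wielandt~\cite{W}. It consists of all permutations of $\Omega$ that preserve each $2$-orbit of~$G$. In the \emph{$2$-closure problem}, one is given generators of $G$ and looks for generators of~$\ov G$.

Polynomial-time solutions are known for several classes, among them nilpotent groups~\cite{P}, groups of odd order~\cite{EP}, and groups of rank~$3$~\cite{Sk}. The analogous problem for orbits on triples is solved for all solvable groups~\cite{PV2}. Except for rank~$3$, the closures in these results are solvable, and the Babai--Luks algorithm~\cite{BL} finds a closure as soon as a solvable overgroup of it is available. For a supersolvable group there may be no such overgroup, since $\ov{\AGL_1(p)}=\sym(p)$. Ponomarenko and Vasil'ev overcame this difficulty in~\cite{PV}. Our aim is a simpler proof of their two theorems.

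\begin{theorem}\label{main}
Given a supersolvable group $G\le\sym(\Omega)$ with $|\Omega|=n$, one can construct generators of $\ov G$ in time $\poly(n)$.
\end{theorem}

\begin{theorem}\label{factors}
If $G$ is a supersolvable permutation group, then each nonabelian composition factor of $\ov G$ is isomorphic to $\alt(p)$ for some prime~$p$.
\end{theorem}

We prove Theorem~\ref{main} in Section~\ref{s:main} and Theorem~\ref{factors} in Subsection~\ref{s:gen}. The general plan is taken from~\cite{PV}, although none of the results of that paper is used. One cuts $\ov G$ into sections by a flag of invariant partitions, finds a solvable part of $\ov G$ inside a wreath product, and adjoins lifts of certain products of $3$-cycles. In~\cite{PV}, the existence of suitable lifts is deduced from a detailed comparison of the sections of $\ov G$ with those of its solvable part. Here it follows at the outset from Sylow's theorem (Lemma~\ref{reduction}). The $3$-cycles are then read directly from the $2$-orbits of~$G$. As a result, there is no need for refining the flag, for the theory of plain and distinguishable groups, or for nonsolvability certificates.

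Two other debts should be mentioned. Lemma~\ref{reduction} is a Frattini argument. The idea of conjugating cyclic subgroups into a solvable group one level at a time occurs in the work of Muzychuk~\cite{Mu} and of Muzychuk and Ponomarenko~\cite{MP} on regular cyclic subgroups. Lemma~\ref{strip} is a variant of Scott's lemma on subdirect products of simple groups~\cite{Sc}; similar statements appear in \cite[Section~3]{MP} and \cite[Section~3]{PV}. Like the original proof, ours depends on the classification of finite simple groups, through Lemma~\ref{prime}(ii).

\medskip
{\bf Notation.}

Permutations act on the right. For a group $X$ acting on a set and a subset $\Delta$, we write $X_\Delta$ for the pointwise stabilizer of $\Delta$, and $X^\Delta$ for the group induced on $\Delta$ by its setwise stabilizer. The restriction of a permutation $s$ to $\Delta$ is $s^\Delta$.

If $d$ is $1$ or a prime, then $\AGL_1(d)$ is the group of \emph{affine} bijections $x\mapsto ax+b$ of $\Z_d$. Those with $a=1$ are called \emph{translations}.

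\section{Permutation groups: preliminaries}

\subsection{Groups of prime degree}
The first lemma combines two known theorems.

\begin{lemma}\label{prime}
Let $p$ be a prime, and let $X\le\sym(\Z_p)$ contain the translations. Suppose that $X\not\le\AGL_1(p)$. Then
\begin{enumerate}
\item[(i)] $p\ge5$ and $X$ is $2$-transitive;
\item[(ii)] if $X\ge\AGL_1(p)$, then $X=\sym(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\AGL_1(p)=\sym(p)$ for $p\le 3$, and the rest of (i) is Burnside's theorem \cite[Theorem~3.5B]{DM}. In (ii), the group $X$ contains the multiplication by a primitive root, which is a $(p-1)$-cycle. By a theorem of M\"uller, see \cite[Theorem~1.2(2)]{J}, a primitive group of odd degree $d$ with a $(d-1)$-cycle either contains $\alt(d)$ or lies between $\AGL_k(q)$ and $\mathrm{A\Gamma L}_k(q)$, where $d=q^k$. For $d=p$ the second option gives $|X|=p(p-1)$, which is excluded. So $X$ contains $\alt(p)$ and an odd permutation.
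\end{proof}

\begin{lemma}\label{index}
Let $X$ be $\alt(p)$ or $\sym(p)$, where $p\ge5$ is prime. Then any subgroup of index $p$ in $X$ is a point stabilizer.
\end{lemma}

\begin{proof}
Such a subgroup has order prime to $p$, so it has an orbit of size $k<p$. As $X$ is transitive on $k$-subsets, $\binom pk\le p$, whence $k\in\{1,p-1\}$. Thus the subgroup lies in a point stabilizer, which also has index~$p$.
\end{proof}

\subsection{Algorithms}
Groups are specified by generating sets of size $\poly(n)$. Besides computing orbits, we use the fact that the following can be found in time $\poly(n)$:
\begin{enumerate}
\item[(A1)] a chief series of a given subgroup of $\sym(\Omega)$, see \cite{R} and \cite[Section~3.1]{Se};
\item[(A2)] the subgroup of all elements of a given solvable group $U\le\sym(\Omega)$ that preserve a given coloring of $\Omega\times\Omega$, see \cite[Corollary~3.6]{BL}.
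\end{enumerate}
In particular, (A2) computes $\ov G\cap U$ from $G$ and a solvable group~$U$.

\section{Flags and majorants}

From now on, $G\le\sym(\Omega)$ is supersolvable and $H=\ov G$.

\subsection{The flag and its sections}\label{s:flag}
Fix a chief series $1=G_0<\dots<G_m=G$. By supersolvability, each index $p_i=|G_i:G_{i-1}|$ is a prime. Let $\Omega_i$ be the set of orbits of $G_i$ on $\Omega$; we identify $\Omega_0$ with~$\Omega$.

Denote by $T$ the group of all permutations of $\Omega$ that preserve every partition $\Omega_i$ and fix each member of~$\Omega_m$. Any pair of points is moved by an element of $H$ in the same way as by some element of $G$. Since $G\le T$, it follows that $H\le T$ and
\begin{equation}\label{same}
\text{$G$ and $H$ have the same orbits on $\Omega_i\times\Omega_i$ for all $i$.}
\end{equation}

Let $i\ge1$. A member $\Delta$ of $\Omega_i$ is called a \emph{block of level $i$}, and is regarded as a subset of $\Omega_{i-1}$. Let $z_i$ be the permutation of $\Omega_{i-1}$ induced by a generator of $G_i/G_{i-1}$. Then $z_i^{p_i}=1$ and the blocks of level $i$ are the cycles of $z_i$, so $|\Delta|\in\{1,p_i\}$. We identify each block $\Delta$ with $\Z_{|\Delta|}$ so that $z_i$ acts on it as $x\mapsto x+1$. Since $\grp{z_i}$ is normal in $G^{\Omega_{i-1}}$, we have
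\begin{equation}\label{Gaff}
G^\Delta\le\AGL_1(|\Delta|).
\end{equation}

Let $H_i$ be the kernel of the action of $H$ on $\Omega_i$; thus $H_0=1$ and $H_m=H$. The \emph{$i$th section} of $H$ is
$$
S_i=(H_i)^{\Omega_{i-1}}\cong H_i/H_{i-1}.
$$
It contains $z_i$, fixes each block of level $i$ setwise, and is normal in $H^{\Omega_{i-1}}$.

\subsection{Majorants}\label{s:maj}
We say that $t\in T$ is \emph{affine at level $i$} if the induced bijection $\Delta\to\Delta^t$ is affine for every block $\Delta$ of level~$i$. For each $i$, these elements form a subgroup of~$T$. Let $W$ be the group of all elements of $T$ that are affine at every level, and let $W_i$ be its kernel on~$\Omega_i$.

To describe these groups, let the $i$th \emph{coordinate} of a point of $\Omega$ be the label of its $G_{i-1}$-orbit in the block of level $i$ containing that orbit. Within one $G$-orbit, all blocks of level $i$ have the same size $d_i$, because $G_{i-1}$ and $G_i$ are normal in~$G$. So the coordinates identify this $G$-orbit with $\Z_{d_1}\times\dots\times\Z_{d_m}$, and $W$ is the direct product, over the $G$-orbits, of the groups
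$$
\AGL_1(d_1)\wr\dots\wr\AGL_1(d_m).
$$
In particular, $W$ is solvable.

Let $s$ be a permutation of $\Omega_{i-1}$ that fixes each block of level $i$ setwise. Denote by $\hat s\in T$ the permutation that induces $s$ on $\Omega_{i-1}$ and changes only the $i$th coordinates. It is affine at all levels other than~$i$. The group $W_j$ is generated by those $\hat s$ for which $i\le j$ and $s$ is affine on one block and trivial on the others. Hence generators of every $W_j$, including $W_m=W$, can be listed in polynomial time.

Finally, for $s$ as above, put
$$
W(s)=\{t\in T:\ t^{\Omega_{i-1}}\in\grp{s}\ \text{and $t$ is affine at levels }1,\dots,i-1\}.
$$
This group contains $\hat s$, and its kernel on $\Omega_{i-1}$ is $W_{i-1}$. Therefore $W(s)=W_{i-1}\grp{\hat s}$ is solvable and also has explicit generators.

\subsection{A reduction lemma}
The next lemma is the main point of the proof. It shows that lifts from $\Omega_i$ to $\Omega$ can always be chosen affine.

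\begin{lemma}\label{reduction}
Let $h\in H$ and $0\le i\le m$. Then some $k\in H$ acts on $\Omega_i$ as $h$ does and is affine at levels $1,\dots,i$.
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. Let $i\ge1$, $p=p_i$, and $z=z_i$, and consider the action of $H$ on $\Omega_{i-1}$. Choose a Sylow $p$-subgroup $P$ of $S_i$ containing~$z$. Since $p^2$ does not divide $p!$, the group $P$ induces on each block $\Gamma$ of level $i$ the group $\grp{z^\Gamma}$ of translations.

Now $h^{-1}zh$ is a $p$-element of $S_i$. By Sylow's theorem, there is $u\in H_i$ such that $g^{-1}zg\in P$, where $g=hu$. Thus for each block $\Delta$ of level $i$, the permutation $g^{-1}zg$ acts on $\Delta^g$ as a translation $y\mapsto y+a$, and
$$
(x+1)^g=x^{zg}=(x^g)^{g^{-1}zg}=x^g+a,\qquad x\in\Delta.
$$
So $g$ is affine at level $i$, and it acts on $\Omega_i$ as $h$ does. Both properties depend only on the action of $g$ on $\Omega_{i-1}$. It remains to apply the induction hypothesis to $g$ and~$i-1$.
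\end{proof}

\section{The sections of the $2$-closure}

In this section, we fix $i\ge1$ and write $S=S_i$, $p=p_i$, $z=z_i$. All blocks are of level~$i$, and all points belong to $\Omega_{i-1}$.

\subsection{Constituents}
Call a block $\Delta$ \emph{nonaffine} if $S^\Delta\not\le\AGL_1(|\Delta|)$.

\begin{lemma}\label{alt}
If $\Delta$ is nonaffine, then $|\Delta|=p\ge5$ and $S^\Delta\ge\alt(\Delta)$.
\end{lemma}

\begin{proof}
Clearly $|\Delta|=p$. By Lemma~\ref{prime}(i), $p\ge5$ and $H^\Delta$ is $2$-transitive. An element of $G$ that takes a point of $\Delta$ into $\Delta$ stabilizes $\Delta$, so $G^\Delta$ is $2$-transitive by~\eqref{same}. Then $G^\Delta=\AGL_1(p)$ by~\eqref{Gaff}, and $H^\Delta=\sym(\Delta)$ by Lemma~\ref{prime}(ii). Finally, $S^\Delta$ is a nontrivial normal subgroup of $H^\Delta$.
\end{proof}

\subsection{Linked blocks}\label{s:link}
Let $\Delta$ be a block of size at least~$5$. A block $\Gamma$ is \emph{linked} to $\Delta$ if some $2$-orbit of $G^{\Omega_{i-1}}$ meets $\Delta\times\Gamma$ in the graph of a bijection $f:\Delta\to\Gamma$. For instance, $\Delta$ is linked to itself. We choose one such $f$ for each linked $\Gamma$. By~\eqref{same}, it is $S$-invariant, that is,
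\begin{equation}\label{link}
s^\Gamma=f^{-1}s^\Delta f\qquad\text{for all }s\in S.
\end{equation}
Taking $s=z$, we see that $f$ is a translation.

Let $c_\Delta$ be the permutation of $\Omega_{i-1}$ that acts as the $3$-cycle $f^{-1}(0\,1\,2)f$ on each block linked to $\Delta$, and trivially on all other blocks. It can be computed from $G$ without any knowledge of~$S$.

\begin{lemma}\label{strip}
Let $\Delta$ be nonaffine. Then $S$ has a normal subgroup $A_\Delta$ that acts faithfully on $\Delta$ as $\alt(\Delta)$ and acts trivially on every block not linked to~$\Delta$. Moreover, $c_\Delta\in A_\Delta\le\grp{z,c_\Delta}$.
\end{lemma}

\begin{proof}
We claim that every block $\Gamma$ with $S_\Gamma\le S_\Delta$ is linked to~$\Delta$. Indeed, $|S^\Gamma|\ge|S^\Delta|\ge p!/2$ by Lemma~\ref{alt}, so $|\Gamma|=p$ and $S^\Gamma\ge\alt(\Gamma)$. For $\alpha\in\Delta$, the stabilizer $S_\alpha$ contains $S_\Gamma$ and has index $p$ in $S$. By Lemma~\ref{index}, $S_\alpha=S_\gamma$ for some $\gamma\in\Gamma$. Distinct points of $\Delta$ have distinct stabilizers in $S$, and the same holds for~$\Gamma$. Hence the relation
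$$
\rho=\{(\alpha,\gamma)\in\Omega_{i-1}\times\Omega_{i-1}:\ S_\alpha=S_\gamma\}
$$
meets $\Delta\times\Gamma$ in the graph of a bijection. Since $G^{\Omega_{i-1}}$ normalizes $S$, the relation $\rho$ is a union of its $2$-orbits. The group $\grp z$ is transitive on the graph in question, so this graph lies in just one of them. This proves the claim.

Thus if $\Gamma$ is not linked to $\Delta$, then $(S_\Gamma)^\Delta$ is a nontrivial normal subgroup of $S^\Delta$ and so contains $\alt(\Delta)$. If two normal subgroups $M,N$ of $S$ induce at least $\alt(\Delta)$ on $\Delta$, then so does $M\cap N\ge[M,N]$, because $\alt(\Delta)$ is perfect. Therefore the normal subgroup
$$
D=\{s\in S:\ s^\Gamma=1\text{ for every }\Gamma\text{ not linked to }\Delta\}
$$
induces at least $\alt(\Delta)$ on $\Delta$. By~\eqref{link}, it acts on $\Delta$ faithfully. So we can take $A_\Delta=\{s\in D:\ s^\Delta\text{ is even}\}$.

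Again by~\eqref{link}, the element of $A_\Delta$ inducing $(0\,1\,2)$ on $\Delta$ is $c_\Delta$. Its conjugates under $\grp z$ lie in $A_\Delta$ and induce the $3$-cycles $(j\ \,j{+}1\ \,j{+}2)$, which generate $\alt(\Delta)$. Hence these conjugates generate~$A_\Delta$.
\end{proof}

\subsection{Generators of a section}\label{s:gen}
Let $B$ be the group of all elements of $S$ that are affine on every block, and let $A\trianglelefteq S$ be the product of the groups $A_\Delta$ over the nonaffine blocks~$\Delta$.

\begin{lemma}\label{section}
We have $S=BA$. In particular, $S$ is generated by $B$ and the permutations $c_\Delta$ with $\Delta$ nonaffine.
\end{lemma}

\begin{proof}
Suppose that $s\in S$ is not affine on a block $\Delta$. Since $\AGL_1(p)$ contains an odd permutation, there is $a\in A_\Delta$ such that $sa$ is affine on~$\Delta$. The bijections $f$ in~\eqref{link} are translations, so $sa$ is affine on all blocks linked to~$\Delta$. On the remaining blocks it agrees with~$s$. Thus $sa$ is affine on more blocks than $s$ is. Repeating this step, we reach an element of $B$ in the coset $sA$. The second statement follows from Lemma~\ref{strip}, because $z\in B$.
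\end{proof}

\begin{proof}[Proof of Theorem~\ref{factors}]
Each composition factor of $H$ is a composition factor of some section~$S$. The group $A$ is a product of simple normal subgroups isomorphic to $\alt(p)$, so all its composition factors are isomorphic to $\alt(p)$. By Lemma~\ref{section}, $S/A$ is a quotient of the solvable group~$B$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:main}

Let $\mathcal U$ be the family consisting of $W$ and the groups $W(c_\Delta)$, where $\Delta$ runs over the blocks of size at least $5$ of all levels. By Subsection~\ref{s:maj}, each member of $\mathcal U$ is solvable. There are at most $|\Omega_{i-1}|-|\Omega_i|$ non-singleton blocks of level $i$, and summing over $i$ gives $|\mathcal U|\le n$.

\medskip
\centerline{\bf Main Algorithm}
\medskip

\noindent{\bf Input:} generators of a supersolvable group $G\le\sym(\Omega)$.

\noindent{\bf Output:} generators of $\ov G$.
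\medskip

\noindent{\bf Step 1.} Compute a chief series of $G$, the blocks, and their labels (Subsection~\ref{s:flag}).\smallskip

\noindent{\bf Step 2.} Compute $c_\Delta$ for each block $\Delta$ of size at least $5$ (Subsection~\ref{s:link}), and list generators of the groups in $\mathcal U$ (Subsection~\ref{s:maj}).\smallskip

\noindent{\bf Step 3.} For each $U\in\mathcal U$, compute generators of $\ov G\cap U$ by (A2). Output all these generators.
\medskip

Theorem~\ref{main} is a consequence of the following statement.

\begin{theorem}
The group $\ov G$ is generated by the subgroups $\ov G\cap U$, $U\in\mathcal U$, and the Main Algorithm computes it in time $\poly(n)$.
\end{theorem}

\begin{proof}
Let $L\le H$ be the group generated by these subgroups. We show by induction on $i$ that $H_i\le L$; for $i=m$ this gives $L=H$. The case $i=0$ is trivial, so assume that $i\ge1$ and $H_{i-1}\le L$. Since $H_{i-1}$ is the kernel of $H_i\to S_i$, it suffices to show that each generator $s$ of $S_i$ named in Lemma~\ref{section} is induced by an element of $L\cap H_i$.

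By Lemma~\ref{reduction} for $i-1$, the permutation $s$ is induced by some $k\in H$ that is affine at levels $1,\dots,i-1$. This $k$ acts trivially on $\Omega_i$, so it lies in $H_i$ and is affine at all levels greater than~$i$. If $s\in B$, then $k$ is affine at level $i$ as well, and $k\in H\cap W$. If $s=c_\Delta$, then $k\in H\cap W(c_\Delta)$ by the definition of $W(c_\Delta)$. In both cases $k\in L$, as required.

As for the running time, $m\le\log_2 n!$ and Step~1 is polynomial by (A1). Step~2 needs only the $2$-orbits of the groups $G^{\Omega_{i-1}}$ and explicitly given permutations. Step~3 consists of at most $n$ calls of (A2).
\end{proof}

\end{document}
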